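\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\calH{{\mathcal H}}
\def\bx{{\mathbf x}}
\def\av{{\rm av}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of averaging for magnetic NLS]
{A short proof of averaging for nonlinear Schr\"odinger equations with strong magnetic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Frank, M\'ehats and Sparber on nonlinear Schr\"odinger equations in a strong constant magnetic field. After removing the whole linear flow, we treat the original and the averaged model as ordinary differential equations in a Banach algebra. One elementary inequality, read in two norms, then yields existence on the required time interval, the uniform bound and the convergence rate. The invariance of the Landau levels follows from uniqueness.
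\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the nonlinear Schr\"odinger equation (NLS)
\[
i\pa_t\psi=\frac12\Big(-i\nabla_\bx+\frac{1}{2\eps^2}(x^\perp,0)\Big)^2\psi+V(z)\psi+\lambda\eps^{2\sigma}|\psi|^{2\sigma}\psi
\]
in the limit $\eps\to0_+$, in which the constant magnetic field, of strength $\eps^{-2}$, confines the wave function to a neighborhood of the $z$-axis. Here $\bx=(x,z)\in\R^2\times\R$, $x^\perp=(-x_2,x_1)$, $\lambda\in\R$ and $\sigma\in\N$. The potential $V\in C^\infty(\R;\R)$ satisfies
\begin{equation}\label{Vhyp}
\pa^\alpha V\in L^\infty(\R)\quad\text{for every }\alpha\ge2.
\end{equation}
For data concentrated at the scale $\eps$ in $x$, the rescaled unknown $\psi^\eps(t,x,z)=\eps\psi(t,\eps x,z)$ solves
\begin{equation}\label{NLS}
i\pa_t\psi^\eps=\frac1{\eps^2}\calH\psi^\eps+\calH_z\psi^\eps+\lambda p(\psi^\eps),\qquad \psi^\eps(0)=\psi_0,
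\end{equation}
where $p(u)=|u|^{2\sigma}u$ and
\[
\calH=-\frac12\Delta_x+\frac18|x|^2-\frac i2x^\perp\cdot\nabla_x,\qquad \calH_z=-\frac12\pa_z^2+V(z).
\]
The spectrum of the Landau Hamiltonian $\calH$ consists of the eigenvalues $n+\frac12$, $n\in\N_0$. We write $P_n$ for the corresponding spectral projections.

The data are taken in the Hilbert space $\Sigma^2$ defined by the norm
\[
\|u\|_{\Sigma^2}=\big(\|u\|_{H^2(\R^3)}^2+\||\bx|^2u\|_{L^2(\R^3)}^2\big)^{1/2},
\]
and a \emph{solution} on an interval $I$ always means one in
\[
X(I)=C(I,\Sigma^2)\cap C^1(I,L^2(\R^3)).
\]
Since $e^{-2\pi i\calH}=-1$ and $p$ is odd, the first of the two maps
\[
F(\theta,u)=e^{i\theta\calH}p\big(e^{-i\theta\calH}u\big),\qquad F_\av(u)=\frac1{2\pi}\int_0^{2\pi}F(\theta,u)\,d\theta
\]
is $2\pi$-periodic in $\theta$. The second one defines the averaged model
\begin{equation}\label{eqphi}
i\pa_t\phi=\calH_z\phi+\lambda F_\av(\phi),\qquad\phi(0)=\psi_0,
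\end{equation}
whose energy is
\[
E(u)=\int_{\R^3}\Big(\frac12|\pa_zu|^2+V|u|^2\Big)d\bx+\frac{\lambda}{2\pi(\sigma+1)}\int_0^{2\pi}\!\!\int_{\R^3}\big|e^{-i\theta\calH}u\big|^{2\sigma+2}d\bx\,d\theta .
\]

We give a new proof of the following result of Frank, M\'ehats and Sparber \cite[Theorem 1.1]{FMS}.

\begin{theorem}\label{thmmain}
Assume \eqref{Vhyp}, and let $\sigma\in\N$, $\lambda\in\R$ and $\psi_0\in\Sigma^2$.

\noindent{\rm(i)} Equation \eqref{eqphi} has a unique maximal solution $\phi\in X([0,T_{\max}))$, where $0<T_{\max}\le\infty$. Both $\|\phi(t)\|_{L^2}$ and $E(\phi(t))$ are independent of $t$.

\noindent{\rm(ii)} Given $0<T<T_{\max}$, one can find $\eps_T,C_T>0$ such that \eqref{NLS} has a unique solution $\psi^\eps\in X([0,T])$ whenever $0<\eps\le\eps_T$, and
\[
\max_{t\in[0,T]}\|\psi^\eps(t)\|_{\Sigma^2}\le C_T,\qquad
\max_{t\in[0,T]}\big\|\psi^\eps(t)-e^{-it\calH/\eps^2}\phi(t)\big\|_{L^2}\le C_T\,\eps^2 .
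\]

\noindent{\rm(iii)} If $\psi_0=P_n\psi_0$ for some $n\in\N_0$, then on $[0,T_{\max})$ one has $\phi=P_n\phi$ and
\[
i\pa_t\phi=\calH_z\phi+\lambda P_n\big(|\phi|^{2\sigma}\phi\big).
\]
\end{theorem}

The proof in \cite{FMS} follows earlier work on electric confinement \cite{BCM,MS}. It imports the Cauchy theory for magnetic NLS from \cite{NS}, which rests on Strichartz estimates, and properties of the linear flow from \cite{Fu}. It then estimates the error in $L^2$ by means of a corrector. Since this estimate does not control the nonlinearity, it is carried out up to a stopping time for the $L^\infty$ norm. A Moser inequality gives an a-priori bound in $\Sigma^2$, and a Gagliardo--Nirenberg inequality closes the bootstrap. Related techniques were applied to an Iwatsuka-type model in \cite{RS}. Building on \cite{FMS}, Kawakami treated the energy space for $\sigma=1,2$, and showed for all $\sigma$ that the convergence also holds in $\Sigma^2$, without a rate \cite[Theorem 1.5]{Ka}.

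Our observation is that convergence in $\Sigma^2$ is the easiest thing to prove \emph{first}, and that none of the tools just listed is then needed. We compare $\psi^\eps$ with $\phi$ through an oscillatory integral which involves only $\phi$. Its integrand is continuous in $\Sigma^2$ and Lipschitz in $L^2$ with respect to the slow time. The integral is therefore $o(1)$ in $\Sigma^2$, which gives existence and the uniform bound, and $\mathcal O(\eps^2)$ in $L^2$, which gives the rate. In particular, Kawakami's $\Sigma^2$ convergence is recovered along the way. We use no result from the papers cited above.

The devices we combine are classical. Averaging in the interaction representation is the method of Krylov and Bogolyubov; see \cite{JKW} for an account, and \cite{BCM,CCMM,HKM} for Schr\"odinger-type equations. Lemma~\ref{lem:osc} is a form of Besjes' lemma, cf.\ \cite[Section 2.8]{SVM}. The conjugation in Lemma~\ref{lem:lin} is Kato's criterion for a subspace to be invariant under a semigroup \cite{Kato}. The symmetry used for (iii) is a general property of averaged vector fields, cf.\ \cite[Section 3]{JKW}. What we contribute is the reduction of the whole theorem to these facts.

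\begin{remark}
Deleting the variable $z$ throughout proves the two-dimensional version of the theorem. For $\sigma=1$ and $n=0$, item (iii) then gives the lowest Landau level equation $i\pa_t\phi=\lambda P_0(|\phi|^2\phi)$, as in \cite{FMS}.
\end{remark}

In Section~\ref{sec:LWP} we turn \eqref{NLS} and \eqref{eqphi} into ordinary differential equations and prove (i). Sections~\ref{sec:aver} and~\ref{sec:land} contain the proofs of (ii) and (iii), respectively.

\section{Well-posedness in the interaction representation}\label{sec:LWP}

Let $\mathscr S$ be the Schwartz space on $\R^3$, which is dense in $\Sigma^2$. Apart from the spectrum of $\calH$ and Gronwall's lemma, we rely on the following textbook facts.

\begin{itemize}
\item[(a)] $\calH$ and $\calH_z$ are essentially self-adjoint on $\mathscr S$. For $\calH_z$ this holds because $V\ge-C(1+z^2)$, see \cite[Section X.5]{ReSi}. The two operators commute, since they act on different variables.
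\item[(b)] The harmonic oscillator $N=-\Delta_\bx+\frac14|\bx|^2$ satisfies $N\ge\frac32$ and maps $\mathscr S$ bijectively onto itself.
\item[(c)] $H^2(\R^3)$ is an algebra and embeds in $L^\infty(\R^3)$.
\item[(d)] If $K$ is self-adjoint and $B$ is bounded, then $-i(K+B)$, with domain $D(K)$, generates a strongly continuous group \cite[Section 3.1]{Pa}.
\item[(e)] (Picard--Lindel\"of.) In a Banach space, let $f(t,v)$ be continuous, and Lipschitz in $v$ for $(t,v)$ in bounded sets. Then $\dot v=f(t,v)$ has a unique maximal $C^1$ solution for each initial value. If one Lipschitz constant works for all $v$ and all $t\in[0,T]$, the solution exists on $[0,T]$.
\end{itemize}

We begin with the linear flows.

\begin{lemma}\label{lem:lin}
Let $K=\calH$ or $K=\calH_z$. Then $K$ is bounded from $\Sigma^2$ to $L^2$, and $e^{-itK}$ restricts to a strongly continuous group on $\Sigma^2$.
\end{lemma}

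\begin{proof}
For $f\in\mathscr S$, integration by parts gives
\[
\|Nf\|_{L^2}^2+\tfrac32\|f\|_{L^2}^2=\|\Delta f\|_{L^2}^2+\tfrac1{16}\||\bx|^2f\|_{L^2}^2+\tfrac12\||\bx|\nabla f\|_{L^2}^2 .
\]
Together with (b), this shows that $N:\Sigma^2\to L^2$ is an isomorphism and that $\||\bx|\nabla f\|_{L^2}\le C\|Nf\|_{L^2}$. Next,
\[
[N,\calH]=0,\qquad[N,\calH_z]=\big(\tfrac z2-2V'\big)\pa_z+\tfrac14-V'',
\]
and $|\pa^jV(z)|\le C(1+|z|)^{2-j}$ for $j=0,1,2$. Hence $KN^{-1}$ and $B=[N,K]N^{-1}$ extend from $\mathscr S$ to bounded operators on $L^2$. This proves the first claim. Moreover,
\[
N^{-1}(K+B)=KN^{-1}
\]
on $\mathscr S$, and thus on $D(K)$ by (a). Let $W(t)$ be the group on $L^2$ generated by $-i(K+B)$. For $f\in D(K)$, the last identity says that $u(t)=N^{-1}W(t)f$ solves $i\dot u=Ku$, so $u(t)=e^{-itK}N^{-1}f$. By density, $e^{-itK}=N^{-1}W(t)N$ on $\Sigma^2$, which proves the second claim.
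\end{proof}

Consider now the unitary operators
\[
U(\theta,t)=e^{-i\theta\calH}e^{-it\calH_z},\qquad U(\theta,t)^{-1}=U(-\theta,-t),\qquad U(\theta+2\pi,t)=-U(\theta,t).
\]
By Lemma~\ref{lem:lin}, they are bounded on $\Sigma^2$, uniformly for $\theta\in\R$ and bounded $t$, and $U(\theta,t)f\in\Sigma^2$ depends continuously on $(\theta,t,f)\in\R^2\times\Sigma^2$. Since $\|\pa_tU(\theta,t)f\|_{L^2}=\|\calH_zf\|_{L^2}$, we also have
\begin{equation}\label{Ulip}
\|U(\theta,t)f-U(\theta,s)g\|_{L^2}\le\|f-g\|_{L^2}+C|t-s|\,\|f\|_{\Sigma^2}.
\end{equation}
We define
\[
G(\theta,t,v)=-i\lambda\,U(\theta,t)^{-1}p\big(U(\theta,t)v\big),\qquad
G_\av(t,v)=\frac1{2\pi}\int_0^{2\pi}G(\theta,t,v)\,d\theta,
\]
so that $G$ is $2\pi$-periodic in $\theta$ and $G_\av(t,v)=-i\lambda e^{it\calH_z}F_\av(e^{-it\calH_z}v)$.

\begin{lemma}\label{lem:G}
The map $G:\R^2\times\Sigma^2\to\Sigma^2$ is continuous. For any $T,R>0$ there is $L>0$ such that
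\begin{align}
\|G(\theta,t,v)-G(\theta,t,w)\|_{\Sigma^2}&\le L\|v-w\|_{\Sigma^2},\label{lipS}\\
\|G(\theta,t,v)-G(\theta,s,w)\|_{L^2}&\le L\big(\|v-w\|_{L^2}+|t-s|\big)\label{lipL}
\end{align}
for $\theta\in\R$, $s,t\in[0,T]$ and $\|v\|_{\Sigma^2},\|w\|_{\Sigma^2}\le R$. The same holds for $G_\av$.
\end{lemma}

\begin{proof}
By (c), $\|fg\|_Y\le C\|f\|_{\Sigma^2}\|g\|_Y$ for $Y=\Sigma^2$ and for $Y=L^2$. On bounded subsets of $\Sigma^2$, the polynomial $p(f)=f^{\sigma+1}\bar f^{\sigma}$ is therefore bounded in $\Sigma^2$ and Lipschitz with respect to each of the two norms. Composing with $U(\theta,t)^{\pm1}$ gives continuity and \eqref{lipS}. For \eqref{lipL}, apply \eqref{Ulip} once to the inner factor $U$ and once to the outer factor $U^{-1}$. These properties survive averaging in $\theta$.
\end{proof}

We can now change unknowns. Let $c\in\R$ and let $I$ be an interval containing $0$. By Lemma~\ref{lem:lin} and the product rule, $v(t)\mapsto u(t)=U(ct,t)v(t)$ is a bijection of $X(I)$, and
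\[
(i\pa_t-c\calH-\calH_z)u=iU(ct,t)\dot v .
\]
With $c=\eps^{-2}$ and $c=0$, we see that the substitutions
\begin{equation}\label{subst}
\psi^\eps(t)=U(t/\eps^2,t)v^\eps(t),\qquad\phi(t)=U(0,t)v(t)
\end{equation}
make \eqref{NLS} and \eqref{eqphi} equivalent, respectively, to
\begin{align}
\dot v^\eps&=G(t/\eps^2,t,v^\eps),& v^\eps(0)&=\psi_0,\label{odeeps}\\
\dot v&=G_\av(t,v),& v(0)&=\psi_0.\label{odeav}
\end{align}
The right-hand sides are continuous with values in $\Sigma^2$, so solutions in $X(I)$ of these two equations are the same as solutions in $C^1(I,\Sigma^2)$. By \eqref{lipS} and (e), \emph{each of \eqref{NLS} and \eqref{eqphi} has a unique maximal solution.}

\begin{proof}[Proof of Theorem \ref{thmmain}(i)]
Only the conservation laws remain. Write \eqref{eqphi} as $i\dot\phi=J(\phi)$, where $J=\calH_z+\lambda F_\av$ is continuous from $\Sigma^2$ to $L^2$. The $L^2$ scalar product $\langle u,F(\theta,u)\rangle=\int|e^{-i\theta\calH}u|^{2\sigma+2}d\bx$ is real. Hence so is $\langle\phi,J(\phi)\rangle$, and the mass is constant.

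For $u,w\in\Sigma^2$, the function $r\mapsto E(u+rw)$ is a polynomial with derivative $2\re\langle J(u+rw),w\rangle$. Take $w=\phi(t+h)-\phi(t)$. As $h\to0$ we have $w\to0$ in $\Sigma^2$ and $w/h\to\dot\phi(t)$ in $L^2$, so
\[
\frac{E(\phi(t+h))-E(\phi(t))}h=2\re\int_0^1\Big\langle J(\phi(t)+rw),\frac wh\Big\rangle\,dr
\]
tends to $2\re\langle i\dot\phi(t),\dot\phi(t)\rangle=0$.
\end{proof}

\section{Averaging}\label{sec:aver}

The fast oscillations enter only through the following inequality.

\begin{lemma}\label{lem:osc}
Let $Y$ be a Banach space, and let $g\in C(\R\times[0,T],Y)$ be $2\pi$-periodic with mean zero in its first variable. Put $h=2\pi\eps^2$. Then, for $t\in[0,T]$,
\[
\Big\|\int_0^tg(s/\eps^2,s)\,ds\Big\|_Y\le T\sup_{\theta,\ |s-s'|\le h}\|g(\theta,s)-g(\theta,s')\|_Y+h\sup\|g\|_Y .
\]
\end{lemma}

\begin{proof}
Cut $[0,t]$ into intervals $[a,a+h]$ and a remainder of length less than $h$. The remainder accounts for the last term. On each full interval we may subtract $g(s/\eps^2,a)$ from the integrand, because $\int_a^{a+h}g(s/\eps^2,a)\,ds=0$. This gives the first term.
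\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}(ii)]
Fix $T<T_{\max}$ and let $v\in C^1([0,T],\Sigma^2)$ solve \eqref{odeav}. Set $R=1+\max_{[0,T]}\|v\|_{\Sigma^2}$, and let $L$ be given by Lemma~\ref{lem:G}. Define
\[
g(\theta,t)=G(\theta,t,v(t))-G_\av(t,v(t)),\qquad r^\eps(t)=\int_0^tg(s/\eps^2,s)\,ds .
\]
As a map into $\Sigma^2$, $g$ is continuous and periodic in $\theta$, hence bounded and uniformly continuous. As a map into $L^2$, it is Lipschitz in $t$, uniformly in $\theta$, by \eqref{lipL} and because $v$ is $C^1$. Lemma~\ref{lem:osc}, applied in both spaces, yields
\begin{equation}\label{rem}
\lim_{\eps\to0}\,\max_{[0,T]}\|r^\eps\|_{\Sigma^2}=0,\qquad\max_{[0,T]}\|r^\eps\|_{L^2}\le C\eps^2 .
\end{equation}

Let $\Pi$ be the nearest-point projection of the Hilbert space $\Sigma^2$ onto its closed ball of radius $R$ about $0$. It is $1$-Lipschitz, and $\Pi v(t)=v(t)$. By \eqref{lipS} and (e), the truncated problem
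\[
\dot v^\eps=G(t/\eps^2,t,\Pi v^\eps),\qquad v^\eps(0)=\psi_0,
\]
has a solution on all of $[0,T]$ for every $\eps>0$. Subtracting \eqref{odeav} and integrating, we obtain
\begin{equation}\label{diff}
v^\eps(t)-v(t)=r^\eps(t)+\int_0^t\Big(G\big(s/\eps^2,s,\Pi v^\eps(s)\big)-G\big(s/\eps^2,s,\Pi v(s)\big)\Big)ds .
\end{equation}

We first read \eqref{diff} in $\Sigma^2$. By \eqref{lipS}, Gronwall's lemma and \eqref{rem},
\begin{equation}\label{convS}
\max_{[0,T]}\|v^\eps-v\|_{\Sigma^2}\le e^{LT}\max_{[0,T]}\|r^\eps\|_{\Sigma^2}\longrightarrow0\quad\text{as }\eps\to0 .
\end{equation}
Choose $\eps_T$ so that the left side is at most $1$ for $\eps\le\eps_T$. For such $\eps$ we have $\|v^\eps(t)\|_{\Sigma^2}\le R$, that is, $\Pi v^\eps=v^\eps$. Thus $v^\eps$ solves \eqref{odeeps} on $[0,T]$, and \eqref{subst} defines the unique solution $\psi^\eps\in X([0,T])$ of \eqref{NLS}. It is bounded in $\Sigma^2$ uniformly in $\eps$, because the operators $U(\theta,t)$ are.

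We now read \eqref{diff}, from which $\Pi$ has disappeared, in $L^2$. By \eqref{lipL}, Gronwall's lemma and \eqref{rem},
\[
\max_{[0,T]}\|v^\eps-v\|_{L^2}\le e^{LT}\max_{[0,T]}\|r^\eps\|_{L^2}\le Ce^{LT}\eps^2 .
\]
This is the asserted error bound, since
\begin{equation}\label{back}
\psi^\eps(t)-e^{-it\calH/\eps^2}\phi(t)=U(t/\eps^2,t)\big(v^\eps(t)-v(t)\big)
\end{equation}
and $U(t/\eps^2,t)$ is unitary.
\end{proof}

\begin{remark}
By \eqref{convS}, the difference \eqref{back} also tends to zero in $C([0,T],\Sigma^2)$, which is \cite[Theorem 1.5(2)]{Ka}. Our constant $C_T$ depends on $\phi$ only through $\max_{[0,T]}\|\phi\|_{\Sigma^2}$, whereas our $\eps_T$ also depends on the modulus of continuity of $g$. The bootstrap in \cite{FMS} produces a threshold depending only on norms. That refinement is not part of the theorem, in which $\psi_0$ is fixed.
\end{remark}

\section{Dynamics in a fixed Landau level}\label{sec:land}

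The last assertion expresses a symmetry of the averaged model. Fix $n\in\N_0$ and let $Q(\theta)=e^{i\theta(\calH-n-1/2)}$. The spectral theorem and the identity $p(cu)=cp(u)$ for $|c|=1$ give
\begin{equation}\label{Q}
P_nu=\frac1{2\pi}\int_0^{2\pi}Q(\theta)u\,d\theta,\qquad F(\theta,u)=Q(\theta)p\big(Q(-\theta)u\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmmain}(iii)]
Let $\alpha\in\R$. By \eqref{Q}, $F(\theta,Q(\alpha)u)=Q(\alpha)F(\theta-\alpha,u)$, and averaging in $\theta$ shows that $F_\av$ commutes with $Q(\alpha)$. So does $\calH_z$, and $Q(\alpha)$ preserves $X([0,T_{\max}))$ by Lemma~\ref{lem:lin}. Hence $Q(\alpha)\phi$ solves \eqref{eqphi}, with initial value $Q(\alpha)\psi_0=\psi_0$. By uniqueness, $Q(\alpha)\phi=\phi$ for all $\alpha$. Now \eqref{Q} gives $P_n\phi=\phi$ and
\[
F_\av(\phi)=\frac1{2\pi}\int_0^{2\pi}Q(\theta)p(\phi)\,d\theta=P_n\big(|\phi|^{2\sigma}\phi\big).\qedhere
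\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM} N. Ben Abdallah, F. Castella, and F. M\'ehats, \emph{Time averaging for the strongly confined nonlinear Schr\"odinger equation, using almost-periodicity}, J. Differential Equations \textbf{245} (2008), 154--200.

\bibitem{CCMM} F. Castella, P. Chartier, F. M\'ehats, and A. Murua, \emph{Stroboscopic averaging for the nonlinear Schr\"odinger equation}, Found. Comput. Math. \textbf{15} (2015), 519--559.

\bibitem{FMS} R. L. Frank, F. M\'ehats, and C. Sparber, \emph{Averaging of nonlinear Schr\"odinger equations with strong magnetic confinement}, Commun. Math. Sci. \textbf{15} (2017), 1933--1945; arXiv:1611.01574.

\bibitem{Fu} D. Fujiwara, \emph{A construction of the fundamental solution for the Schr\"odinger equation}, J. Analyse Math. \textbf{35} (1979), 41--96.

\bibitem{HKM} G. Huang, S. Kuksin, and A. Maiocchi, \emph{Time-averaging for weakly nonlinear CGL equations with arbitrary potentials}, arXiv:1411.2143.

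\bibitem{JKW} W. Jian, S. Kuksin, and Y. Wu, \emph{Krylov--Bogolyubov averaging}, arXiv:1904.11189.

\bibitem{Kato} T. Kato, \emph{Linear evolution equations of ``hyperbolic'' type}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{17} (1970), 241--258.

\bibitem{Ka} J. Kawakami, \emph{Averaging of strong magnetic nonlinear Schr\"odinger equations in the energy space}, arXiv:2212.06457.

\bibitem{MS} F. M\'ehats and C. Sparber, \emph{Dimension reduction for rotating Bose--Einstein condensates with anisotropic confinement}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 5097--5118.

\bibitem{NS} Y. Nakamura and A. Shimomura, \emph{Local well-posedness and smoothing effects of strong solutions for nonlinear Schr\"odinger equations with potentials and magnetic fields}, Hokkaido Math. J. \textbf{34} (2005), 37--63.

\bibitem{Pa} A. Pazy, \emph{Semigroups of linear operators and applications to partial differential equations}, Springer, New York, 1983.

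\bibitem{ReSi} M. Reed and B. Simon, \emph{Methods of modern mathematical physics II: Fourier analysis, self-adjointness}, Academic Press, New York, 1975.

\bibitem{RS} E. Richman and C. Sparber, \emph{Strong magnetic field limit in a nonlinear Iwatsuka-type model}, arXiv:2103.16555.

\bibitem{SVM} J. A. Sanders, F. Verhulst, and J. Murdock, \emph{Averaging methods in nonlinear dynamical systems}, 2nd ed., Springer, New York, 2007.

\end{thebibliography}

\end{document}
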